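\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OL}{O_{\mathrm{L}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Uniform Consistency and Asymptotic Normality\\
in Latent Space Models for Network Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latent space models describe a network through a low-dimensional parameter
attached to each node. Li, Wu, Cui, Xu and Zhu proved that the constrained
maximum likelihood estimator of these parameters is uniformly consistent and
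asymptotically normal. Their proof analyzes the inverse of a penalized Hessian
whose dimension grows with the network. We give a short proof that inverts only
matrices of fixed size. The estimator is compared with an explicit point,
obtained by moving each node one Fisher scoring step away from the truth. The
score nearly vanishes at this point, and an elementary inequality then places
every global maximizer next to it. The two probabilistic tools are the
Marcinkiewicz--Zygmund inequality and Lyapunov's central limit theorem. The
argument also yields a linear expansion with a remainder of order $1/n$ at each
node, and it extends to sparse binary networks.
\end{abstract}

\noindent\textbf{Keywords:} latent space models, maximum likelihood, linear
expansion, networks.

\section{Introduction}

An undirected network on $n$ nodes is recorded by edge variables
$A_{ij}=A_{ji}$, $i\ne j$, which may be binary, counts or real numbers. Latent
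space models \citep{hoff} explain these variables by giving node $i$ a position
$z_i\in\RR^r$ and a degree parameter $\alpha_i\in\RR$. We study the inner
product model
\begin{equation}\label{eq:model}
A_{ij}\sim p\{\,\cdot\mid\sigma(\pi_{ij})\},\qquad
\pi_{ij}=z_i^\top z_j+\alpha_i+\alpha_j,\qquad 1\le i<j\le n,
\end{equation}
with a known family of densities $p$ and a known link $\sigma$. It covers
Bernoulli edges with the logistic link \citep{ma}, Poisson edges with the
exponential link, and Gaussian edges with the identity link.

The main result of \citet[Theorems 2.1 and 2.2]{li} is that the constrained
maximum likelihood estimator in \eqref{eq:model} is uniformly consistent, and
that its blocks at finitely many nodes are jointly asymptotically normal. Each
node has the limiting variance it would have if all other nodes were known. The
log-likelihood is not concave, its maximizer is not unique, and the squared
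number of parameters is comparable to the number of observations. Classical
results such as those of \citet{portnoy} therefore do not apply.

Existing treatments work with the curvature of the likelihood in all $n(r+1)$
coordinates at once. Like \citet{wang} for factor models, \citet{li} add a
Lagrange-type penalty that removes the null space of the Hessian. They show that
the penalized Hessian is definite near the truth, control its inverse well
enough to obtain uniform consistency, and then separate the contributions of the
diagonal and off-diagonal blocks to that inverse. \citet{tian} remove the
assumption of distinct eigenvalues, at the price of an unknown rotation, and
connect the estimator to gradient descent. In related problems, \citet{cui}
obtain local strong convexity from a regularizer adapted to Procrustes
alignment, and \citet{xiehuang} study the full Fisher information in a Cayley
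chart. \citet{zhang} use a fixed-point equation involving the inverse of the
full information matrix, and \citet{huanggu} use leave-one-out estimators.

We show that these devices can be avoided if the estimator is compared with a
better point than the truth. The paper makes three contributions.

\begin{enumerate}
\item We prove Theorems 2.1 and 2.2 of \citet{li} for the same global
constrained maximizer and the same class of edge distributions. The proof
consists of one deterministic lemma and one moment calculation. It uses no
penalty, no inverse of a large matrix, no leave-one-out estimator, no fixed-point
argument and no theorem on random matrices. Consistency is not proved as a
separate first step.

\item We obtain more than the two theorems assert. At every node, the estimation
error equals an explicit linear statistic up to a remainder of order $1/n$.

\item With a few additional standard tools, the argument also gives Theorem 3.5
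of \citet{li}, on sparse networks with independent edges.
\end{enumerate}

Several ingredients are borrowed. Bounding a Frobenius error by comparing two
likelihood values is standard; see \citet{ma} for this model. Our inequality
\eqref{eq:curv} is a variant of Lemma 5.4 of \citet{tu}, and we prove it
directly. \citet{chenli} pass from a Frobenius bound to row-wise bounds through
the likelihood equation of each row. For convex criteria, locating an optimizer
near its linear approximation is classical \citep{hjort}. In matrix completion,
\citet{chen} locate the solution of a convex program by exhibiting a nearly
stationary point of the factorized loss. Node-wise scoring steps were used as
estimators by \citet{xiexu}. Our linear statistic is the leading term identified
by \citet{li}, and sums like those in Lemma~\ref{lem:cancel} appear in their
Assumption IX. What we add is the observation that this node-wise statistic is
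nearly stationary for the \emph{joint} likelihood, and that using it as the
comparison point proves both theorems at once. We know of no earlier proof along
these lines, although we have not examined the supplementary files of
\citet{li} and \citet{tian}.

Section~\ref{sec:main} gives the setting, the idea of the proof and the main
statements. Section~\ref{sec:sparse} treats sparse networks, and
Section~\ref{sec:disc} concludes. Complete proofs are in the Supplementary
Material at the end of the paper.

\section{Maximum Likelihood Inference via the Node-Wise Oracle}\label{sec:main}

\subsection{Problem Setup}

The dimension $r$ is fixed and the parameters are nonrandom. Put
$\phi_i=(z_i^\top,\alpha_i)^\top$, $h_i=(z_i^\top,1)^\top$ and
$J=\diag(I_r,0)$. Let $Z$ be the $n\times r$ matrix with rows $z_i^\top$, and
let $\phi$ be the vector with blocks $\phi_i$, also written $(Z,\alpha)$. A star
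marks true values. Accents on $\phi$ carry over to $Z$, $\alpha$, $h_i$ and
$\pi_{ij}$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$
for the Frobenius norm and $\|\cdot\|_{\max}$ for the largest absolute entry.
Positive constants $c,C$ do not depend on $n$ or on node indices, and $n$ is
taken to be large.

With $l_{ij}(\pi)=\log p\{A_{ij}\mid\sigma(\pi)\}$, the log-likelihood and the
blocks of its score $S(\phi)$ are
\[
L(\phi)=\sum_{i<j}l_{ij}(\pi_{ij}),\qquad
S_i(\phi)=\frac{\partial L}{\partial\phi_i}=\sum_j G_{ij}(\phi)h_j .
\]
Here $G(\phi)$ is the symmetric matrix with zero diagonal and off-diagonal
entries $l_{ij}'(\pi_{ij})$. The function $L$ is unchanged by the rotations
$Z\mapsto ZQ$, with $Q$ orthogonal, and by the shifts
\begin{equation}\label{eq:shift}
z_i\mapsto z_i-\mu,\qquad \alpha_i\mapsto\alpha_i+\mu^\top z_i-\|\mu\|^2/2 .
\end{equation}
For a large constant $M$, let
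\[
\Xi=\{\phi:\max_i\|\phi_i\|\le M\},\qquad \Xi_0=\{\phi\in\Xi:Z^\top1_n=0\}.
\]
The estimator $\hat\phi$ is any measurable maximizer of $L$ over the points of
$\Xi_0$ for which $Z^\top Z$ is diagonal. Rotations preserve $\Xi_0$ and can
diagonalize $Z^\top Z$, so \emph{every rotation of $\hat\phi$ maximizes $L$ over
all of $\Xi_0$}. The constraints do not determine the order or the signs of the
columns of $\hat Z$. As usual, these are chosen to match $Z^*$.

\subsection{Assumptions}

We keep the numbering of \citet{li}.

\begin{enumerate}[I.]
\item The variables $A_{ij}$, $i<j$, are independent and follow \eqref{eq:model}
with $\phi=\phi^*$.
\item The constant $M$ is large enough that $\max_i\|\phi_i^*\|\le M-2\kappa$
for a fixed $\kappa>0$.
\item $Z^{*\top}Z^*/n$ converges to a positive definite matrix $\Sigma_Z$.
\item $Z^{*\top}1_n=0$, the matrix $Z^{*\top}Z^*$ is diagonal, and the
eigenvalues of $\Sigma_Z$ are distinct.
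\item For every value of $A_{ij}$, the function $l_{ij}$ has three derivatives
on the interval $\{\pi_{ij}:\phi\in\Xi\}$. On this interval
$b_L\le-l_{ij}''\le b_U$ and $|l_{ij}'''|\le b_U$, for constants $0<b_L<b_U$.
\item For some $s,t>0$ and all $x\ge0$,
$P\{|l_{ij}'(\pi_{ij}^*)|>x\}\le\exp\{-(x/t)^s\}$.
\end{enumerate}

We have dropped the second half of their Assumption III, the convergence of each
node's information matrix. We have also made two conventions explicit, because
the theorems fail without them. First, ``large $M$'' means that the truth stays
away from the boundary of $\Xi$. If $\|\phi_1^*\|=M$, then $\hat\phi_1-\phi_1^*$
lies in a half-space and cannot have the asserted normal limit. Second, the truth
is normalized in the same way as the estimator, as \citet{li} prescribe when
discussing Assumption IV and as in Condition 1 of \citet{tian}. Diagonality of
$\Sigma_Z$ alone would not define the target, since rotating $Z^*$ through the
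angle $1/\log n$ changes neither $\Sigma_Z$ nor the law of the data.

Write $e_{ij}=l_{ij}'(\pi_{ij}^*)$ and $b_{ij}^*=-l_{ij}''(\pi_{ij}^*)$, with
$e_{ii}=b_{ii}^*=0$. The $b_{ij}^*$ may be random. We use Assumption VI only to
bound the moments of $e_{ij}$.

\begin{remark}
The usual identities $\EE e_{ij}=0$ and $\EE e_{ij}^2=\EE b_{ij}^*$ hold. For
small $|x|$, the likelihood ratio
$\exp\{l_{ij}(\pi_{ij}^*+x)-l_{ij}(\pi_{ij}^*)\}$ has mean one, and its exponent
is within $b_Ux^2/2$ of $xe_{ij}$. Hence $e_{ij}$ has a finite moment generating
function near zero, and the mean may be differentiated twice at $x=0$ under the
expectation.
\end{remark}

\subsection{Theoretical Analysis via the Node-Wise Oracle}

We begin with an exact identity. Take any $\phi,\phi^\circ\in\Xi$ and put
$\delta=\phi-\phi^\circ$. Then $h_j=h_j^\circ+J\delta_j$ and
\begin{equation}\label{eq:pi}
\pi_{ij}-\pi_{ij}^\circ=h_j^\top\delta_i+h_i^{\circ\top}\delta_j .
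\end{equation}
By the mean value theorem,
$G_{ij}(\phi)=G_{ij}(\phi^\circ)-b_{ij}(\pi_{ij}-\pi_{ij}^\circ)$, where $b_{ij}$
is a value of $-l_{ij}''$ between $\pi_{ij}$ and $\pi_{ij}^\circ$, and
$b_{ii}=0$. Multiplying by $h_j$ and summing over $j$ gives
\begin{equation}\label{eq:id}
S_i(\phi)=S_i(\phi^\circ)-K_i\delta_i
+\sum_j\big\{G_{ij}(\phi^\circ)J-b_{ij}h_jh_i^{\circ\top}\big\}\delta_j,
\qquad K_i=\sum_jb_{ij}h_jh_j^\top .
\end{equation}

The natural choice is $\phi=\hat\phi$ and $\phi^\circ=\phi^*$. Each $\delta_j$
then has size $n^{-1/2}$, and the Cauchy--Schwarz inequality bounds the sum over
$j$ in \eqref{eq:id} only by order $\sqrt n$. This is also the size of
$S_i(\phi^*)$. A central limit theorem thus requires cancellation among the
$\delta_j$, which are defined implicitly. This is the reason for inverting the
full Hessian in the earlier proof.

We prove the cancellation for explicit vectors instead. Define
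\begin{equation}\label{eq:oracle}
F_i=\sum_j(\EE b_{ij}^*)h_j^*h_j^{*\top},\qquad
u_i=F_i^{-1}S_i(\phi^*)=F_i^{-1}\sum_je_{ij}h_j^*,\qquad
v_i=u_i-\bar u,
\end{equation}
where $\bar u=n^{-1}\sum_ju_j$. The matrix $F_i$ is the covariance of
$S_i(\phi^*)$, and $u_i$ is the Fisher scoring step at node $i$ when all other
nodes are known. Since $\sum_jh_j^*h_j^{*\top}=\diag(Z^{*\top}Z^*,n)$, we have
$cnI\preceq F_i\preceq CnI$. We call $\tilde\phi=\phi^*+v$ the \emph{oracle
point}. Subtracting $\bar u$ makes it centered.

The proof has three steps.
\begin{enumerate}[(i)]
\item Apply \eqref{eq:id} to $\tilde\phi$ and $\phi^*$. The $v_j$ are linear in
independent noise, so the cancellation is a moment calculation. It shows that
$S_i(\tilde\phi)$ has order $1$, where $S_i(\phi^*)$ has order $\sqrt n$.
\item The inequality $L(\hat\phi)\ge L(\tilde\phi)$ gives
$\|\hat\phi-\tilde\phi\|\le C\|S(\tilde\phi)\|/n$ after a rotation. So the
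\emph{whole vector} $\hat\phi-\tilde\phi$ has norm of order $n^{-1/2}$. In
particular $\hat\phi$ is interior to $\Xi$.
\item Apply \eqref{eq:id} to $\hat\phi$ and $\tilde\phi$. The Cauchy--Schwarz
inequality now suffices, and shows that $\hat\phi_i-\tilde\phi_i$ has order $1/n$.
\end{enumerate}

This proves the following two theorems of \citet{li}.

\begin{theorem}[Uniform and Average Consistency]\label{thm:cons}
If Assumptions I--VI hold, then for every $\epsilon>0$,
\[
\|\hat\phi-\phi^*\|_{\max}=O_p(n^{-1/2+\epsilon}),\qquad
n^{-1}\|\hat\phi-\phi^*\|^2=O_p(n^{-1}).
\]
\end{theorem}

For a list $\cI$ of $m$ distinct nodes, let $\phi_\cI$ stack the blocks $\phi_i$,
$i\in\cI$, and define
\begin{equation}\label{eq:sigma}
\hat\Sigma_\cI=\diag(\hat\Sigma_i:i\in\cI),\qquad
\hat\Sigma_i=-\frac1n\sum_{j\ne i}l_{ij}''(\hat\pi_{ij})\hat h_j\hat h_j^\top .
\end{equation}

\begin{theorem}[Joint Asymptotic Distribution]\label{thm:clt}
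If Assumptions I--VI hold and $m$ is fixed, then
\[
\sqrt n\,\hat\Sigma_\cI^{1/2}(\hat\phi_\cI-\phi_\cI^*)
\xrightarrow{d}\mathcal N(0,I_{m(r+1)}).
\]
\end{theorem}

Both follow from a stronger statement, which is what steps (i)--(iii) deliver.

\begin{theorem}[Linear Expansion]\label{thm:exp}
If Assumptions I--VI hold, there are events $\cE_n$ with $P(\cE_n)\to1$ such
that, for every $q\ge2$,
\[
\max_i\ \EE\big(\|\hat\phi_i-\phi_i^*-u_i\|^q\,\mathbf 1_{\cE_n}\big)
\le C_q\,n^{-q}.
\]
\end{theorem}

\begin{remark}
Diagonality of $Z^{*\top}Z^*$ and distinctness of the eigenvalues are used only
at the end, to replace a rotation by a signed permutation. Without them, all
three theorems hold for $(\hat ZQ,\hat\alpha)$ with a random orthogonal $Q$.
Normality in this form is due to \citet{tian}; see also the remark after
Theorem 2.2 of \citet{li}.
\end{remark}

\section{Generalization towards the Sparse Setting}\label{sec:sparse}

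Consider binary edges with a known offset $\rho_n\le0$:
\begin{equation}\label{eq:sparse}
P(A_{ij}=1)=\{1+\exp(-\pi_{ij}-\rho_n)\}^{-1}.
\end{equation}
Expected degrees have order $d_n=nw_n$, where $w_n=e^{\rho_n}$. We define
$\hat\phi$, $u_i$ and $\hat\Sigma_\cI$ as before, using the likelihood of
\eqref{eq:sparse}.

Two things change when $d_n$ is small. Step (ii) no longer makes every node
interior, so we keep a Lagrange multiplier for the centering constraint. In step
(iii), we replace the Cauchy--Schwarz inequality for the noise term by a bound in
$\ell_q$.

\begin{theorem}[Sparse Networks]\label{thm:sparse}
Suppose that Assumptions I--IV hold for model \eqref{eq:sparse}, and that
$d_n\ge cn^{\epsilon_0}$ for some $\epsilon_0>0$. Then for every $\epsilon>0$,
\[
\max_i\|\hat\phi_i-\phi_i^*-u_i\|=O_p(n^\epsilon/d_n).
\]
Moreover $\|\hat\phi-\phi^*\|_{\max}=O_p(n^\epsilon d_n^{-1/2})$,
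$n^{-1}\|\hat\phi-\phi^*\|^2=O_p(d_n^{-1})$, and the conclusion of
Theorem~\ref{thm:clt} holds.
\end{theorem}

\begin{remark}
The last sentence is Theorem 3.5 of \citet{li}. They divide $\hat\Sigma_\cI$ by
$w_n$ and normalize by $\sqrt{w_nn}$, which gives the same statistic.
\end{remark}

\section{Discussion}\label{sec:disc}

Each node of a latent space model can be estimated as accurately as if the others
were known. Our proof verifies this directly. The node-wise oracle estimates
nearly solve the joint likelihood equations, and a point that nearly solves them,
with a small residual matrix $G$, is close to every global maximizer.

The second of these facts is deterministic. Independence is needed only to bound
moments and to prove the central limit theorem for the score. This may be useful
for dependent edges, but we do not reprove the dependent-edge extensions of
\citet{li} here. Our sparse result, like theirs, requires degrees that grow as a
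power of $n$.

\appendix
\section*{Supplementary Material}

\section{Proofs for Section~\ref{sec:main}}

\subsection{A Small Score Locates the Estimator}

The first lemma is deterministic and contains steps (ii) and (iii). In it,
$\tilde\phi$ need not be the oracle point. We write $\tilde S=S(\tilde\phi)$ and
$\tilde G=G(\tilde\phi)$, and $\tilde G_{i\cdot}$ is the $i$th row of $\tilde G$.

\begin{lemma}\label{lem:det}
Let Assumption V hold and fix $\kappa,\lambda>0$. There are $c_0,C>0$ such that
the following holds for large $n$. Suppose that $\tilde\phi\in\Xi_0$ satisfies
\[
\max_i\|\tilde\phi_i\|\le M-\kappa,\qquad
\tilde Z^\top\tilde Z\succeq\lambda nI_r,\qquad
\|\tilde G\|\le c_0n,\qquad\|\tilde S\|\le c_0n .
\]
Then for some orthogonal $Q$, the difference
$\delta=(\hat ZQ,\hat\alpha)-\tilde\phi$ satisfies
\[
\text{\rm(a)}\ \ \|\delta\|\le\frac Cn\|\tilde S\|,\qquad
\text{\rm(b)}\ \ \|\delta_i\|\le\frac Cn
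\big\{\|\tilde S_i\|+(\sqrt n+\|\tilde G_{i\cdot}\|)\|\delta\|\big\}
\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
(a) By the singular value decomposition, choose $Q$ so that
$\tilde Z^\top\hat ZQ$ is symmetric and positive semidefinite. Put
$\phi=(Z,\alpha)=(\hat ZQ,\hat\alpha)$, $\Delta=Z-\tilde Z$, $B=Z+\tilde Z$ and
$\beta=\alpha-\tilde\alpha$. By the choice of $Q$, the matrix
$B^\top\Delta=Z^\top Z-\tilde Z^\top\tilde Z$ is symmetric, and
$B^\top B\succeq\lambda nI_r$. The matrix $D=(\pi_{ij}-\tilde\pi_{ij})$, diagonal
included, equals
\[
D=\tfrac12(B\Delta^\top+\Delta B^\top)+(\beta1_n^\top+1_n\beta^\top).
\]
The two brackets are orthogonal because $B^\top1_n=\Delta^\top1_n=0$. Hence
\[
\|D\|_F^2=\tfrac12\|B\Delta^\top\|_F^2+\tfrac12\|B^\top\Delta\|_F^2
+2n\|\beta\|^2+2(1_n^\top\beta)^2
\ge\tfrac12\lambda n\|\Delta\|_F^2+2n\|\beta\|^2 .
\]
By \eqref{eq:pi}, the diagonal of $D$ contributes at most $C\|\delta\|^2$, so
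\begin{equation}\label{eq:curv}
\sum_{i<j}D_{ij}^2\ge cn\|\delta\|^2 .
\end{equation}
Equation \eqref{eq:pi} also gives
$D_{ij}=\tilde h_j^\top\delta_i+\tilde h_i^\top\delta_j+\delta_i^\top J\delta_j$.
Since $\phi$ maximizes $L$ on $\Xi_0$ and $l_{ij}''\le-b_L$,
\begin{align*}
0\le L(\phi)-L(\tilde\phi)
&\le\sum_{i<j}\Big(\tilde G_{ij}D_{ij}-\frac{b_L}2D_{ij}^2\Big)
=\tilde S^\top\delta+\frac12\tr(\Delta^\top\tilde G\Delta)
-\frac{b_L}2\sum_{i<j}D_{ij}^2\\
&\le\|\tilde S\|\,\|\delta\|-\frac12\big(cb_Ln-\|\tilde G\|\big)\|\delta\|^2 .
\end{align*}
With $c$ the constant in \eqref{eq:curv}, this proves
\begin{equation}\label{eq:l2}
\|\delta\|\le\frac{4\|\tilde S\|}{cb_Ln}
\qquad\text{whenever}\qquad\|\tilde G\|\le\frac{cb_Ln}2 .
\end{equation}

(b) For small $c_0$, part (a) gives $\|\delta\|<\kappa$, so $\phi$ is interior to
$\Xi$. Any point close enough to $\phi$ can then be moved into $\Xi_0$ by a small
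shift \eqref{eq:shift}, which leaves $L$ unchanged. Thus $\phi$ is an
unconstrained local maximizer, and $S(\phi)=0$. Now \eqref{eq:id} with
$\phi^\circ=\tilde\phi$ and the Cauchy--Schwarz inequality give
\[
\|K_i\delta_i\|\le\|\tilde S_i\|+(\|\tilde G_{i\cdot}\|+C\sqrt n)\|\delta\| .
\]
The smallest singular value of $Z$ is at least $\sqrt{\lambda n}-\|\delta\|$.
Therefore
\begin{equation}\label{eq:K}
K_i\succeq b_L\{\diag(Z^\top Z,n)-h_ih_i^\top\}\succeq cb_LnI ,
\end{equation}
and (b) follows.
\end{proof}

\subsection{The Oracle Point Has a Small Score}

Write $X=\OL(a_n)$ if $\EE\|X\|^q\le C_qa_n^q$ for every $q\ge2$, uniformly in
node indices. Such a bound holds \emph{on an event} if it holds after
multiplication by the indicator of that event. These bounds add and multiply, by
the inequalities of Minkowski and H\"older. If $X_1,\dots,X_N$ have fixed
dimension and are uniformly $\OL(a_n)$, then:
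\begin{enumerate}[(R1)]
\item $(\sum_k\|X_k\|^2)^{1/2}=\OL(\sqrt Na_n)$, and
$\max_k\|X_k\|=O_p(N^\epsilon a_n)$ for every $\epsilon>0$.
\item If the $X_k$ are independent and centered, possibly conditionally on other
variables, then $\sum_kX_k=\OL(\sqrt Na_n)$.
\end{enumerate}
Rule (R1) follows from Minkowski's inequality and from
$\EE\max_k\|X_k\|^q\le NC_qa_n^q$. Rule (R2) follows from (R1) and the
Marcinkiewicz--Zygmund inequality, applied conditionally to each coordinate. That
inequality states that $\EE|\sum_kX_k|^q\le C_q\EE(\sum_kX_k^2)^{q/2}$ for
independent centered real variables \citep[Section 10.3]{chow}.

Assumption VI gives $e_{ij}=\OL(1)$, so $u_i=\OL(n^{-1/2})$ by (R2). The next
lemma is the cancellation on which the proof rests.

\begin{lemma}\label{lem:cancel}
Fix a node $i$. Let $T_1,\dots,T_n=\OL(1)$ be $(r+1)\times(r+1)$ matrices that
depend only on the edges at $i$. Then $\sum_jT_ju_j=\OL(1)$. Consequently
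$\bar u=\OL(n^{-1})$, $v_j=\OL(n^{-1/2})$ and $\sum_jT_jv_j=\OL(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:oracle},
\begin{equation}\label{eq:edges}
\sum_jT_ju_j=\sum_{j<k}e_{jk}x_{jk},\qquad
x_{jk}=T_jF_j^{-1}h_k^*+T_kF_k^{-1}h_j^* .
\end{equation}
Each term is $\OL(n^{-1})$. The $n-1$ terms with $i\in\{j,k\}$ therefore sum to
$\OL(1)$. Given the edges at $i$, the other terms are independent and centered.
There are fewer than $n^2$ of them, so they sum to $\OL(1)$ by (R2). Taking
$T_j=I$ bounds $\bar u$, and the claims about $v_j=u_j-\bar u$ follow.
\end{proof}

From now on $\tilde\phi=\phi^*+v$. By (R1), the event
$\cE=\{\max_i\|v_i\|\le\kappa\}$ has probability tending to one. On this event,
$\tilde\phi\in\Xi_0$ and $\max_i\|\tilde\phi_i\|\le M-\kappa$.

\begin{lemma}\label{lem:score}
On $\cE$,
\[
\tilde S_i=\OL(1),\qquad \|\tilde G_{i\cdot}\|=\OL(n^{1/2}),\qquad
\|\tilde G\|=\OL(n^{3/4}),\qquad
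\tilde Z^\top\tilde Z-Z^{*\top}Z^*=\OL(1).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:id} with $\phi=\tilde\phi$ and $\phi^\circ=\phi^*$. By Assumption
V, $|b_{ij}-b_{ij}^*|\le C(\|v_i\|+\|v_j\|)$. Replacing $b_{ij}$ by $b_{ij}^*$
and $\tilde h_j$ by $h_j^*$ thus costs at most
$C\sum_j(\|v_i\|+\|v_j\|)^2=\OL(1)$. Since $S_i(\phi^*)=F_i\bar u+F_iv_i$, we
obtain
\begin{equation}\label{eq:score}
\tilde S_i=F_i\bar u
-\Big\{\sum_j(b_{ij}^*-\EE b_{ij}^*)h_j^*h_j^{*\top}\Big\}v_i
+\sum_j\big(e_{ij}J-b_{ij}^*h_j^*h_i^{*\top}\big)v_j+\OL(1).
\end{equation}
The first and third terms are $\OL(1)$ by Lemma~\ref{lem:cancel}. The matrix in
braces is $\OL(n^{1/2})$ by (R2), so the second term is also $\OL(1)$.

Let $E=(e_{ij})$. We have $\tilde G_{ij}-e_{ij}=\OL(n^{-1/2})$, so (R1) gives
$\|\tilde G_{i\cdot}\|=\OL(n^{1/2})$ and $\|\tilde G-E\|_F=\OL(n^{1/2})$. The
diagonal entries of $E^2$ are $\OL(n)$. Its off-diagonal entries
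$\sum_ke_{ik}e_{kj}$ are $\OL(n^{1/2})$ by (R2). Hence
$\|E\|^2\le\|E^2\|_F=\OL(n^{3/2})$, which bounds $\|\tilde G\|$.

Finally, the $(k,k')$ entry of $\tilde Z^\top\tilde Z-Z^{*\top}Z^*$ is
$\sum_j(z_{jk}^*v_{jk'}+z_{jk'}^*v_{jk}+v_{jk}v_{jk'})$. This is $\OL(1)$ by
Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\lambda$ be half the smallest eigenvalue of $\Sigma_Z$. On $\cE$,
Lemma~\ref{lem:score} and (R1) give $\|\tilde S\|=\OL(n^{1/2})$. With the other
bounds in that lemma, this shows that the hypotheses of Lemma~\ref{lem:det} hold
on an event $\cE_n\subset\cE$ with $P(\cE_n)\to1$. On $\cE_n$, part (a) gives
$\|\delta\|=\OL(n^{-1/2})$, and part (b) then gives $\delta_i=\OL(n^{-1})$. Thus
\begin{equation}\label{eq:rotated}
\begin{pmatrix}Q^\top\hat z_i\\ \hat\alpha_i\end{pmatrix}-\phi_i^*-u_i
=\delta_i-\bar u=\OL(n^{-1}).
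\end{equation}

It remains to replace $Q$ by a signed permutation. The matrices
$\hat\Lambda=\hat Z^\top\hat Z/n$ and $\Lambda^*=Z^{*\top}Z^*/n$ are diagonal,
and on $\cE_n$
\begin{equation}\label{eq:eta}
\eta:=\|Q^\top\hat\Lambda Q-\Lambda^*\|
\le Cn^{-1/2}\|\delta\|+n^{-1}\|\tilde Z^\top\tilde Z-Z^{*\top}Z^*\|,
\end{equation}
so $\eta=\OL(n^{-1})$. The entries of $\hat\Lambda Q-Q\Lambda^*$ give
$|\hat\Lambda_{kk}-\Lambda_{k'k'}^*|\,|Q_{kk'}|\le\eta$. The diagonal entries of
$\Lambda^*$ are separated by a fixed gap. So in each row of $Q$, all entries but
one are at most $C\eta$ in absolute value, and the remaining entry is within
$C\eta$ of $\pm1$. Shrink $\cE_n$ so that $\eta$ is below a small constant.
Orthogonality then puts the large entries in different columns, so
$\|Q-Q_0\|\le C\eta$ for a signed permutation matrix $Q_0$. Hence
\eqref{eq:rotated} holds with $Q_0$ in place of $Q$, and $\hat ZQ_0$ is $\hat Z$
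with its columns matched to those of $Z^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Theorem~\ref{thm:exp}, $\hat\phi_i-\phi_i^*=\OL(n^{-1/2})$ on $\cE_n$. Both
claims follow from (R1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
For each $i\in\cI$, delete from $S_i(\phi^*)=\sum_je_{ij}h_j^*$ the terms with
$j\in\cI$. This changes the sum by $O_p(1)$. The $m$ remaining sums involve
disjoint sets of edges, so they are independent. The one at node $i$ has
covariance $F_i+O(1)$, and its terms are independent and centered, with bounded
third moments. Since $F_i\succeq cnI$, Lyapunov's theorem and
Theorem~\ref{thm:exp} give
\[
\big(F_i^{1/2}(\hat\phi_i-\phi_i^*)\big)_{i\in\cI}
=\big(F_i^{-1/2}S_i(\phi^*)\big)_{i\in\cI}+o_p(1)
\xrightarrow{d}\mathcal N(0,I_{m(r+1)}).
\]
By Assumption V, (R2) and Theorem~\ref{thm:cons},
\[
\|\hat\Sigma_i-F_i/n\|\le C\|\hat\phi-\phi^*\|_{\max}+O_p(n^{-1/2})=o_p(1).
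\]
The eigenvalues of $F_i/n$ lie in $[c,C]$, so
$\sqrt n\,\hat\Sigma_i^{1/2}F_i^{-1/2}\to I$ in probability. Slutsky's lemma
completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}

This section is not needed for Theorems~\ref{thm:cons}--\ref{thm:exp}. Write
$w=w_n$ and $d=d_n$. In model \eqref{eq:sparse}, Assumption V holds with $b_L=cw$
and $b_U=Cw$, and the $b_{ij}^*$ are nonrandom. Also $|e_{ij}|\le1$,
$\EE e_{ij}^2\le\EE|e_{ij}|\le Cw$ and $cdI\preceq F_i\preceq CdI$.

We use two standard bounds for independent centered $X_k$ with $\|X_k\|\le R$.
For vectors of fixed dimension and $q\ge2$, the inequality of \citet{rosenthal}
gives
\begin{equation}\label{eq:ros}
\Big(\EE\Big\|\sum_kX_k\Big\|^q\Big)^{1/q}
\le C_q\Big\{\Big(\sum_k\EE\|X_k\|^2\Big)^{1/2}+R\Big\}.
\end{equation}
For symmetric $n\times n$ matrices, Theorem 1.4 of \citet{tropp} gives
\begin{equation}\label{eq:tropp}
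P\Big(\Big\|\sum_kX_k\Big\|\ge x\Big)
\le2n\exp\Big\{-\frac{x^2/2}{\|\sum_k\EE X_k^2\|+Rx/3}\Big\}.
\end{equation}

\medskip\noindent\emph{Step 1: the oracle point.}
Let $N_i=\sum_j|e_{ij}|$, so that $\EE N_i\le Cd$. By \eqref{eq:ros},
$u_i=\OL(d^{-1/2})$ and $N_i-\EE N_i=\OL(d^{1/2})$. For bounded nonrandom $T_j$,
equations \eqref{eq:edges} and \eqref{eq:ros} give $\sum_jT_ju_j=\OL(n/d)$.
Therefore
\[
\bar u=\OL(1/d),\qquad v_i=\OL(d^{-1/2}),\qquad \sum_jT_jv_j=\OL(n/d),\qquad
\tilde Z^\top\tilde Z-Z^{*\top}Z^*=\OL(n/d).
\]
Since $d\ge cn^{\epsilon_0}$, rule (R1) gives $\max_i\|v_i\|=o_p(1)$ and
$\max_iN_i=O_p(d)$. In particular $P(\cE)\to1$.

Next take $T_j=e_{ij}J$ in \eqref{eq:edges}, so that
$\|x_{jk}\|\le C(|e_{ij}|+|e_{ik}|)/d$. The edges at $i$ contribute at most
$CN_i/d$. Given those edges, \eqref{eq:ros} bounds the conditional $L^q$ norm of
the rest by $C_q\{(dN_i)^{1/2}+1\}/d$. As $N_i\|\bar u\|=\OL(1)$, we conclude that
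$\sum_je_{ij}Jv_j=\OL(1)$.

Now return to \eqref{eq:score}. Its remainder is at most
$Cw\sum_j(\|v_i\|+\|v_j\|)^2=\OL(1)$, and the matrix in braces vanishes. Also
$F_i\bar u=\OL(1)$ and $\sum_jb_{ij}^*h_j^*h_i^{*\top}v_j=\OL(wn/d)=\OL(1)$. So
again $\tilde S_i=\OL(1)$ on $\cE$.

By \eqref{eq:tropp}, $\|E\|=O_p(\sqrt{d\log n})$. Since
$\max_{i,j}|\tilde G_{ij}-e_{ij}|=o_p(w)$, we get $\|\tilde G\|=o_p(d)$, and the
largest absolute row sum of $\tilde G$ is $O_p(d)$. For fixed $q\in[2,\infty)$,
the Riesz--Thorin theorem then bounds the operator norm of $\tilde G$ on $\ell_q$:
\begin{equation}\label{eq:rt}
\|\tilde G\|_{q\to q}\le\|\tilde G\|^{2/q}\,\|\tilde G\|_{\infty\to\infty}^{1-2/q}
=o_p(d).
\end{equation}

\medskip\noindent\emph{Step 2: the estimator.}
Define $\phi=(\hat ZQ,\hat\alpha)$ and $\delta$ as in Lemma~\ref{lem:det}. The
constant in \eqref{eq:curv} does not depend on $b_L$, so \eqref{eq:l2} gives
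$\|\delta\|=O_p(\sqrt n/d)=o_p(\sqrt n)$. Hence, with probability tending to one,
at least $n/2$ nodes have $\|\phi_i\|<M$, and $cdI\preceq K_i\preceq CdI$ for all
$i$, as in \eqref{eq:K}. By \eqref{eq:id} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sparserow}
S_i(\phi)=\tilde S_i-K_i\delta_i+\sum_j\tilde G_{ij}J\delta_j+y_i,\qquad
\max_i\|y_i\|\le Cw\sqrt n\,\|\delta\|=O_p(1).
\end{equation}
Taking Euclidean norms over $i$ gives $\|S(\phi)\|=O_p(\sqrt n)$.

Since $\phi$ maximizes $L$ on the convex set $\Xi_0$, it also maximizes the linear
function $\psi\mapsto S(\phi)^\top\psi$ there. The point $0$ is centered and
interior to $\Xi$, so the centering constraint has a Lagrange multiplier
\citep[Theorem 28.2]{rock}. That is, for some $\mu\in\RR^r\times\{0\}$, the point
$\phi$ maximizes $\sum_i\{S_i(\phi)-\mu\}^\top\psi_i$ over $\psi\in\Xi$. Because
$\Xi$ is a product of balls,
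\[
\{S_i(\phi)-\mu\}^\top\delta_i\ge0\ \text{ for all }i,\qquad
S_i(\phi)=\mu\ \text{ whenever }\|\phi_i\|<M .
\]
The second relation gives $\|\mu\|\le\sqrt{2/n}\,\|S(\phi)\|=O_p(1)$. The first,
together with \eqref{eq:sparserow}, gives
\[
cd\|\delta_i\|\le\|\tilde S_i\|+\Big\|\sum_j\tilde G_{ij}J\delta_j\Big\|
+\|y_i\|+\|\mu\| .
\]
Put $|\delta|_q=(\sum_i\|\delta_i\|^q)^{1/q}$. Take $\ell_q$ norms over $i$ and
apply \eqref{eq:rt} to each of the $r$ coordinates of the second term. This yields
\[
cd\,|\delta|_q\le O_p(n^{1/q})+o_p(d)\,|\delta|_q .
\]
Hence $\max_i\|\delta_i\|\le|\delta|_q=O_p(n^{1/q}/d)$ for every fixed $q\ge2$.

\medskip\noindent\emph{Step 3: conclusion.}
In \eqref{eq:eta} we now have $\eta=O_p(1/d)$. So $Q$ can be replaced by a signed
permutation as before, at a cost of $O_p(1/d)$ uniformly over the nodes. Since
$\bar u=\OL(1/d)$, this proves the expansion. For $\epsilon<\epsilon_0/2$ its
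remainder is $o_p(d^{-1/2})$, and the two rates follow from $u_i=\OL(d^{-1/2})$
and (R1). The proof of Theorem~\ref{thm:clt} applies with two changes. The third
moments in each score sum to $O(d)$, so Lyapunov's ratio is $O(d^{-1/2})$. The
variance estimate satisfies
$\|n\hat\Sigma_i-F_i\|\le Cd\|\hat\phi-\phi^*\|_{\max}=o_p(d)$. \qed

\begin{thebibliography}{99}

\bibitem[Chen et~al.(2020)]{chen}
Chen, Y., Chi, Y., Fan, J., Ma, C. and Yan, Y. (2020). Noisy matrix completion:
Understanding statistical guarantees for convex relaxation via nonconvex
optimization. \emph{SIAM J. Optim.} \textbf{30}, 3098--3121.

\bibitem[Chen and Li(2022)]{chenli}
Chen, Y. and Li, X. (2022). A generalized latent factor model approach to
mixed-data matrix completion with entrywise consistency. arXiv:2211.09272.

\bibitem[Chow and Teicher(1997)]{chow}
Chow, Y. S. and Teicher, H. (1997). \emph{Probability Theory: Independence,
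Interchangeability, Martingales}, 3rd ed. Springer.

\bibitem[Cui and Xu(2026)]{cui}
Cui, C. and Xu, G. (2026). Convexity in disguise: A theoretical framework for
nonconvex low-rank matrix estimation. arXiv:2605.05446.

\bibitem[Hjort and Pollard(1993)]{hjort}
Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex
processes. Technical report; arXiv:1107.3806.

\bibitem[Hoff et~al.(2002)]{hoff}
Hoff, P. D., Raftery, A. E. and Handcock, M. S. (2002). Latent space approaches
to social network analysis. \emph{J. Amer. Statist. Assoc.} \textbf{97},
1090--1098.

\bibitem[Huang and Gu(2026)]{huanggu}
Huang, C. and Gu, Y. (2026). From good starts to optimal inference: Generalized
latent factor models with missingness and implicit regularization.
arXiv:2609.11740.

\bibitem[Li et~al.(2023)]{li}
Li, J., Wu, S., Cui, C., Xu, G. and Zhu, J. (2023). Statistical inference on
latent space models for network data. arXiv:2312.06605. Theorem numbers refer to
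the revised version.

\bibitem[Ma et~al.(2020)]{ma}
Ma, Z., Ma, Z. and Yuan, H. (2020). Universal latent space model fitting for
large networks with edge covariates. \emph{J. Mach. Learn. Res.} \textbf{21}(4),
1--67.

\bibitem[Portnoy(1988)]{portnoy}
Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential
families when the number of parameters tends to infinity. \emph{Ann. Statist.}
\textbf{16}, 356--366.

\bibitem[Rockafellar(1970)]{rock}
Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Rosenthal(1970)]{rosenthal}
Rosenthal, H. P. (1970). On the subspaces of $L^p$ ($p>2$) spanned by sequences
of independent random variables. \emph{Israel J. Math.} \textbf{8}, 273--303.

\bibitem[Tian et~al.(2026)]{tian}
Tian, Y., Sun, J. and He, Y. (2026). Bridging theory and practice: Statistical
inference for latent space models of networks. arXiv:2605.08677.

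\bibitem[Tropp(2012)]{tropp}
Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.} \textbf{12}, 389--434.

\bibitem[Tu et~al.(2016)]{tu}
Tu, S., Boczar, R., Simchowitz, M., Soltanolkotabi, M. and Recht, B. (2016).
Low-rank solutions of linear matrix equations via Procrustes flow. In
\emph{Proc. 33rd International Conference on Machine Learning}, 964--973.

\bibitem[Wang(2022)]{wang}
Wang, F. (2022). Maximum likelihood estimation and inference for high dimensional
generalized factor models with application to factor-augmented regressions.
\emph{J. Econometrics} \textbf{229}, 180--200.

\bibitem[Xie and Huang(2026)]{xiehuang}
Xie, F. and Huang, H.-H. (2026). Subspace inference for multilayer latent space
networks: Intrinsic geometry and one-step estimator. arXiv:2611.26985.

\bibitem[Xie and Xu(2023)]{xiexu}
Xie, F. and Xu, Y. (2023). Efficient estimation for random dot product graphs via
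a one-step procedure. \emph{J. Amer. Statist. Assoc.} \textbf{118}, 651--664.

\bibitem[Zhang et~al.(2026)]{zhang}
Zhang, J., Ye, S. and Huang, D. (2026). Linear regression with probabilistic
networks for network-linked data. arXiv:2610.18937.

\end{thebibliography}

\end{document}
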